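# Jordan geometries without a regularity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram attached a quadratic Jordan pair, or a Jordan algebra, to a Jordan geometry, assuming that the geometry extends functorially to all Weil algebras. We remove this assumption in two situations. Over a non-discrete topological field, continuity suffices. Over any infinite field, a strongly self-dual geometry needs only an incidence condition and enough algebraic elements; the latter is automatic in finite dimension. As a consequence we prove the abelian root groups conjecture for a class of Moufang sets of arbitrary dimension, extending Grüninger's finite-dimensional theorem.

## 1. Introduction

### Setting

Let $K$ be a commutative ring. A *geometry over $K$* is a set $X$ with a symmetric irreflexive relation $\top$ (transversality) and the following data, where $X_a=\{x: x\top a\}$.

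- **(G1)** Each nonempty $X_a$ is an affine space over $K$. For $x,z\in X_a$ there is a permutation $J_a^{xz}=J_a^{zx}$ of $X$, of square $1$, which fixes $a$ and acts on $X_a$ by $y\mapsto x-y+z$. The products $J_a^{xz}J_a^{uv}$ form a group $T_a$, which restricts isomorphically onto the translation group of $X_a$.
- **(G2)** For $x\top a$ and $r\in K^\times$ there is a permutation $r_x^a$ of $X$ acting on $X_a$ as the homothety with centre $x$ and ratio $r$. Moreover $r_x^a=(r^{-1})_a^x$ and $(-1)_x^a=J_a^{xx}$.
- **(G3)** Each $J_a^{xz}$ is an automorphism of the whole structure. Each $r_x^a$ preserves $\top$ and $J$.

These properties follow from Bertram's purely set-theoretic axioms [Be, Definitions 2.1 and 5.1].

Fix $o\top o'$. Let $V^+=X_{o'}$ with origin $o$, and $V^-=X_o$ with origin $o'$, regarded as disjoint $K$-modules. Let $\Omega$ be the set of transversal pairs in $V^+\times V^-$. For $x\in V^+$ let $\tau_x\in T_{o'}$ be translation by $-x$, and define $\tau_y\in T_o$ likewise for $y\in V^-$. For $(x,y)\in\Omega$ put
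$$x^y=\tau_y(x)\in V^+,\qquad y^x=\tau_x(y)\in V^-.$$

For a quadratic map $Q$, write $Q_{x,z}=Q_{x+z}-Q_x-Q_z$ and $D(x,y)z=Q_{x,z}y$. A *quadratic Jordan pair* [Lo75] consists of quadratic maps $Q:V^\pm\to\operatorname{Hom}(V^\mp,V^\pm)$ satisfying, in all scalar extensions,

- (JP1) $D(x,y)Q_x=Q_xD(y,x)$,
- (JP2) $D(Q_xy,y)=D(x,Q_yx)$,
- (JP3) $Q_{Q_xy}=Q_xQ_yQ_x$.

### Previous results

Bertram's main theorem [Be, Theorems 9.4 and 11.1] says that $(V^+,V^-)$ is a quadratic Jordan pair, and that a pairwise transversal triple gives a unital quadratic Jordan algebra. Its *regularity hypothesis* is that one is also given a geometry $X^A$ for every Weil algebra $A$, functorially in $A$, with charts $V^\pm\otimes A$. The earlier theorems of Springer [Sp] and Loos [Lo79] assume a rational inversion or an algebraic group structure.

A special Moufang set with abelian root groups is a geometry over $\mathbb Z$ in which all distinct points are transversal (Section 7). Removing regularity altogether in this case is the *abelian root groups conjecture*: every such Moufang set should come from a quadratic Jordan division algebra. See [DW, DS, Se].

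The conjecture is known for abelian Hua groups [DW, Gr10] and for boundaries of locally finite trees [CD, CG]. The best result I know under a dimension hypothesis is Grüninger's [Gr24]. Let $V$ be the root group, $h_x$ the Hua maps, $H$ the Hua group, and
$$\mathcal C=\{\lambda\in\operatorname{End}_H(V): h_{\lambda x}=\lambda^2h_x\text{ for all }x\}.$$
He proves the conjecture if there is a subfield $k\subseteq\operatorname{End}_H(V)$ such that:

- (i) $\dim_kV<\infty$;
- (ii) $k\cap\mathcal C$ is infinite;
- (iii) the squares generate $V$ as an $\operatorname{End}_H(V)$-module;
- (iv) $\lambda,\lambda-1\in k^\times\cap\mathcal C$ for some $\lambda$.

### New results

**Theorem A.** *Let $K$ be a Hausdorff commutative topological ring whose unit group is open and dense, with continuous inversion; for example, a non-discrete Hausdorff topological field. Let $X$ be a geometry over $K$. Suppose $V^\pm$ carry Hausdorff $K$-module topologies for which $\Omega$ is open and $x^y$, $y^x$ are continuous on $\Omega$. Then the limits*
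$$Q_xy=\lim_{t\to0,\ t\in K^\times}t^{-1}(x^{ty}-x)$$
*exist, for both signs, and make $(V^+,V^-)$ a quadratic Jordan pair with continuous $Q$. Every $(x,y)\in\Omega$ is quasi-invertible, with quasi-inverse $x^y$.*

The second theorem involves no topology. Let $K$ be an infinite field, and consider the incidence condition

**(O)** *For all $a,p\in X$, every affine line of $X_a$ meets $X_p$ in an empty or cofinite set.*

This holds in the geometry of any finite-dimensional Jordan pair, where transversality is the non-vanishing of a determinant. It is trivial for Moufang sets.

Call $x\in V^\pm$ a *unit* if it is transversal to both $o$ and $o'$. For units $u,c\in V^+$, let $U_u^{(c)}$ be the restriction of $J_u^{oo'}J_c^{oo'}$ to $V^+$. Let $\Delta\supseteq K$ be a field of endomorphisms of $V^+$ commuting with all these operators; one may always take $\Delta=K$.

Call $u$ *algebraic relative to $c$* if its powers
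$$u^0=c,\qquad u^1=u,\qquad u^{n+2}=U_u^{(c)}u^n$$
span a finite-dimensional $\Delta$-space. Call $c$ *good* if the units algebraic relative to $c$ span $V^+$ over $\Delta$.

**Theorem B.** *Let $X$ be a geometry over an infinite field $K$, satisfying* (O), *with a pairwise transversal triple $(o,o',e)$. Assume one of the following:*

- *(a) $\dim_\Delta V^+<|K|$;*
- *(b) the good units span $V^+$ over $K$;*
- *(c) $\operatorname{char}K\ne2$ and some unit is good.*

*Then:*

1. *The map $x\mapsto U_x^{(e)}$ extends uniquely to a quadratic map $U$ on $V^+$, and $(V^+,U,e)$ is a unital quadratic Jordan algebra. Its invertible elements are exactly the units.*
2. *$(V^+,V^-)$ is the associated Jordan pair, $\Omega$ is its set of quasi-invertible pairs, and $x^y$ is the quasi-inverse.*
3. *If the graph $(X,\top)$ is connected, the algebra determines $(X,o,o',e)$ up to isomorphism.*

Case (a) covers every finite dimension, and countable dimension over every uncountable field. Cases (b) and (c) put no bound on the dimension, and do not require every element to be algebraic. Condition (O) cannot be dropped (Section 8).

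**Corollary C.** *Consider a special Moufang set with abelian root group $V$, and an infinite subfield $k\subseteq\operatorname{End}_H(V)$. Then $K=k\cap\mathcal C$ is a field, and $K=k$ if $\operatorname{char}k\neq2$. In characteristic $2$, assume that $K$ is infinite. If (a), (b) or (c) holds with $\Delta=k$, then the Moufang set comes from a quadratic Jordan division algebra.*

*In particular, this holds if $\operatorname{char}k\ne2$ and $V$ is spanned by elements that are algebraic over $k$ relative to one fixed $e\neq0$.*

This contains Grüninger's theorem. It removes (iii) and (iv), weakens (i), and outside characteristic $2$ reduces (ii) to the infinitude of $k$.

I do not settle the full conjecture. Nor do I treat discrete base rings such as $\mathbb Z$, or geometries with neither a topology nor a pairwise transversal triple.

The main new step for Theorem B is Proposition 5.2, which derives polynomiality from Hua's identity by interpolation. Obtaining the Jordan identities from expansions, once these exist, is in the spirit of [Sp, Lo79]. Difference quotients over topological rings follow [BGN].

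## 2. Coordinates

All formulas below remain valid with $V^+$ and $V^-$ exchanged.

Since $\tau_y(y)=o'$, we have $(x,y)\in\Omega$ if and only if $\tau_y(x)\in V^+$. The map $\delta_r=r_o^{o'}$ acts as $r$ on $V^+$ and as $r^{-1}$ on $V^-$. An automorphism $h$ fixing $o$ and $o'$ acts linearly on $V^\pm$. Both $\delta_r$ and $h$ normalize $T_o$ and $T_{o'}$. Hence, wherever defined,
$$x^{y+w}=(x^y)^w,\qquad (rx)^y=r\,x^{ry},\qquad (hx)^{hy}=h(x^y).\tag{1}$$

For $(x,y)\in\Omega$, both $\tau_{y^x}\tau_x$ and $\tau_{x^y}\tau_y$ send $(x,y)$ to $(o,o')$. So
$$\tau_{y^x}\tau_x=\beta(x,y)\,\tau_{x^y}\tau_y\tag{2}$$
defines an automorphism $\beta(x,y)=\beta(y,x)^{-1}$ fixing $o$ and $o'$. Let $B(x,y)$ be its restriction to $V^+$. Its restriction to $V^-$ is then $B(y,x)^{-1}$, and $B(x,0)=1$.

Applying (2) to the point $x+z$ shows that $(x+z,y)\in\Omega$ if and only if $(z,y^x)\in\Omega$, and that in this case
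$$(x+z)^y=x^y+B(x,y)^{-1}z^{(y^x)}.\tag{3}$$
Moreover
$$(-x)^{(y^x)}=-B(x,y)x^y,\qquad B(-x,y^x)=B(x,y)^{-1}.\tag{4}$$
The first formula is (3) with $z=-x$. For the second, rewrite (2) as
$$\tau_y\tau_{-x}=\beta(x,y)^{-1}\tau_{-B(x,y)x^y}\,\tau_{y^x}$$
and compare with (2) for the pair $(-x,y^x)$.

## 3. Proof of Theorem A

All limits $t\to0$ are taken through units of $K$.

**Step 1: $B(x,y)^{-1}z$ is continuous on $\Omega\times V^+$.** Near a given point, choose a fixed $r\in K^\times$ with $(rz,-y^x)\in\Omega$. This is possible because $\Omega$ is open and contains $\{0\}\times V^-$. By (3),
$$B(x,y)^{-1}z=r^{-1}\big((x+(rz)^{-y^x})^y-x^y\big),$$
which is continuous. By (4), each $B(x,y)$ is continuous too.

If $z(t)\to z$, then (1) and (3) give
$$t^{-1}\big((x+tz(t))^y-x^y\big)=B(x,y)^{-1}z(t)^{ty^x}\longrightarrow B(x,y)^{-1}z.\tag{5}$$

**Step 2: existence of $Q$.** Suppose first that $(x,-y)\in\Omega$, and put $p=x^{-y}$. For $t$ near $0$,
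$$x^{ty}=p^{(1+t)y}=(1+t)^{-1}(p+tp)^y.$$
Hence, by (3),
$$t^{-1}(x^{ty}-x)=(1+t)^{-1}\big(B(p,y)^{-1}p^{ty^p}-x\big).\tag{6}$$
The right side is jointly continuous in $(t,x,y)$, including at $t=0$. For general $(x,y)$, choose $r\in K^\times$ with $(x,-ry)\in\Omega$ and write $ty=(t/r)(ry)$. Thus $Q_xy$ exists and is jointly continuous, and
$$t^{-1}\big(x_1^{\,ty_1}-x_1\big)\to Q_xy\qquad\text{as }(t,x_1,y_1)\to(0,x,y).\tag{7}$$

By (7) and $x^{t(y+w)}=(x^{ty})^{tw}$, the map $Q_x$ is additive. We have $Q_x(ry)=rQ_xy$ and $Q_{rx}=r^2Q_x$ for $r\in K^\times$, by the definition and (1), and hence for all $r$ by continuity.

Differentiating $(x^{tw})^y=(x^y)^{tw}$ by means of (5) gives
$$Q_{x^y}=B(x,y)^{-1}Q_x.\tag{8}$$
The limit of (6) is $Q_{p^y}y=B(p,y)^{-1}p-p^y$, valid for every $(p,y)\in\Omega$. Together with (8), this gives the first of the formulas
$$B(x,y)x^y=x-Q_xy,\qquad x^y=x+Q_x(y^x).\tag{9}$$
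The second is the first applied to $(-x,y^x)$, using (4).

**Step 3: $Q$ is quadratic.** Since $(ty)^x=t\,y^{tx}$, formula (7) shows that $z^{((ty)^x)}=z+tz_1(t)$ with $z_1(t)\to Q_zy$. Formula (3) with $ty$ in place of $y$, together with Step 1, now gives
$$Q_{x+z}y-Q_xy-Q_zy=\lim_{t\to0}t^{-1}\big(B(x,ty)^{-1}z-z\big).$$
The right side is linear in $z$. The left side is symmetric in $x$ and $z$, so it is bilinear.

**Step 4: the Bergman operator.** Replace $x$ by $x+tz$ in the second formula of (9) and differentiate, using (5) and $y^{x+tz}=(y^x)^{tz}$. This gives the first of
$$B(x,y)^{-1}=1+D(x,y^x)+Q_xQ_{y^x},\qquad B(x,y)=1-D(x,y)+Q_xQ_y.\tag{10}$$
The second follows by (4). So $B$ is the usual Bergman operator, and (9) identifies $x^y$ with the quasi-inverse.

**Step 5: the identities.** A polynomial in $t$ with coefficients in $V^\pm$ that vanishes for all units near $0$ has zero coefficients: let $t\to0$, divide by $t$, and repeat. We may therefore compare coefficients.

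By (1) and continuity, $\beta(x,y)$ preserves $Q$. This gives the first of the following formulas. The second is the case $z=x^y$, by (8) and (9).
$$Q_{B(x,y)z}=B(x,y)Q_zB(y,x),\qquad Q_{x-Q_xy}=Q_xB(y,x).\tag{11}$$

Let $x,y$ be arbitrary and replace $y$ by $ty$, with $t$ near $0$. In the second formula, the coefficient of $t^2$ is (JP3). The coefficient of $t$ gives $Q_{x,Q_xy}w=Q_xD(y,x)w$. The right side is symmetric in $y$ and $w$, so it also equals $Q_{x,Q_xw}y=D(x,y)Q_xw$. This is (JP1).

The coefficient of $t$ in the first formula gives
$$Q_{z,D(x,y)z}=D(x,y)Q_z+Q_zD(y,x).$$
Applying this to $y$ and reading the result as a function of $x$, we get
$$D(Q_zy,y)=D(z,y)^2-2Q_zQ_y.$$
Next multiply the two formulas (10) for $(x,ty)$, using $(ty)^x=ty+t^2Q_y(x^{ty})$. The terms of order $t$ cancel. Subtracting $1$, dividing by $t^2$ and letting $t\to0$ on each vector gives
$$D(x,Q_yx)=D(x,y)^2-2Q_xQ_y.$$
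This proves (JP2).

Finally, substitute linear combinations into (JP1)–(JP3) and compare coefficients. All linearizations hold, so the identities hold in all scalar extensions. ∎

## 4. Units

In this section $K$ is any commutative ring. For Moufang sets, the identities below are known from [DW, DS]; we derive them from (G1)–(G3).

For a unit $x\in V^\pm$, let $x^{-1}$ be the same point regarded in $V^\mp$. Then $(rx)^{-1}=r^{-1}x^{-1}$ for $r\in K^\times$. Two points of $V^+$, or two points of $V^-$, are transversal exactly when their difference is a unit.

The automorphism $j_x=J_x^{oo'}$ exchanges $o$ and $o'$. It restricts to mutually inverse linear bijections $Q_x:V^\mp\to V^\pm$ and $Q_{x^{-1}}:V^\pm\to V^\mp$. From now on $Q$ denotes these maps. Clearly $Q_xx^{-1}=x$ and $U_u^{(c)}=Q_uQ_c^{-1}$. By (G3), for units $x\in V^\pm$, $y\in V^\mp$ and $r\in K^\times$,
$$Q_{rx}=r^2Q_x,\qquad (Q_xy)^{-1}=Q_x^{-1}y^{-1},\qquad Q_{Q_xy}=Q_xQ_yQ_x.\tag{12}$$

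**Lemma 4.1.** *If $\alpha\in K^\times$ and $z,c,z+\alpha c$ are units, then*
$$Q_{z+\alpha c}\,c^{-1}=Q_zc^{-1}+2\alpha z+\alpha^2c.\tag{13}$$
*If $x,z,x+z$ are units, then so is $x^{-1}+z^{-1}$, and*
$$Q_{x^{-1}+z^{-1}}=Q_x^{-1}Q_{x+z}Q_z^{-1}.\tag{14}$$

*Proof.* Let $x,z,x+z$ be units of $V^+$. The points $x$ and $-z$ are transversal, so $w=x^{-1}+z^{-1}$ is a unit. By (G3),
$$j_x=J_{o'}^{ox}J_o^{o'x}J_{o'}^{ox}.$$
The outer factor acts on $V^+$ by $v\mapsto x-v$, and the middle factor acts on $V^-$ by $v\mapsto x^{-1}-v$. Evaluating at $x+z$ gives Hua's identity
$$Q_x(x+z)^{-1}=x-w^{-1}.$$
Hence $Q_x(x+z)^{-1}-x$ is symmetric in $x$ and $z$. Applied to the pair $(z+c,-z)$, this symmetry gives (13) for $\alpha=1$. Replacing $c$ by $\alpha c$ gives the general case.

Put $\sigma=\delta_{-1}=J_{o'}^{oo}=J_o^{o'o'}$, which commutes with $j_x$, and put $n_x=j_x\sigma$. We have $J_{o'}^{ox}=\tau_{-x}\sigma$ and $J_o^{o'x}=\tau_{-x^{-1}}\sigma$. The factorization of $j_x$, and its counterpart with the signs exchanged, therefore become
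$$\tau_{x^{-1}}=\tau_xn_x\tau_x,\qquad \tau_x=\tau_{x^{-1}}n_x\tau_{x^{-1}}.\tag{15}$$
Write $T=T_{o'}$ and $T'=T_o$. Then
$$\tau_w=\tau_{x^{-1}}\tau_{z^{-1}}\in Tn_x\tau_{x+z}n_zT\subseteq Tn_xT'n_{x+z}T'n_zT=Tn_xn_{x+z}n_zT.$$
Also $\tau_w\in Tn_wT$. Two elements of one $T$-double coset that both exchange $o$ and $o'$ are equal, as one sees by evaluating at $o'$ and then at $o$. Hence $j_w=j_xj_{x+z}j_z$, which gives (14). ∎

The left side of (14) is symmetric in $x$ and $z$. Taking $x=u$ and $z=se$, we find that for units $e$, $u$, $u+se$ with $s\in K^\times$,
$$Q_uQ_e^{-1}\quad\text{commutes with}\quad Q_{u+se}Q_e^{-1}.\tag{16}$$

## 5. The map $Q$ is quadratic

Assume the hypotheses of Theorem B. Transport the action of $\Delta$ to $V^-$ by $Q_e$, so that every $Q_x$ is $\Delta$-linear. In the rest of this section, $e$ denotes an arbitrary unit of $V^+$.

Call a subset of a $K$-vector space *open* if it meets every affine line in an empty or cofinite set. Two nonempty open sets meet: join a point of each by a line. Hence finite intersections of nonempty open sets are nonempty and open. A polynomial map vanishing on a nonempty open set vanishes identically, and such a set spans the space.

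By (O), each $V^\pm\cap X_p$ is open. In particular, the units form a nonempty open set.

Let $u\in V^+$ be a unit, and put
$$A=Q_uQ_e^{-1},\qquad S=\{s\in K:u+se\text{ is a unit}\},\qquad \rho_s=Q_e(u+se)^{-1}\quad(s\in S).$$
The set $S$ is cofinite and contains $0$. Formula (13) with $z=-se$, $c=u+se$, $\alpha=1$ gives
$$(A-s^2)\rho_s=u-se\qquad(s\in S),\tag{17}$$
the case $s=0$ being obvious. Note that $u$ is algebraic relative to $e$ exactly when $m(A)$ kills both $e$ and $u$ for some nonzero $m\in\Delta[\xi]$.

**Lemma 5.1.** *Each of (a) and (c) implies (b).*

*Proof.* For (a) we adapt Amitsur's resolvent argument. Regard $V^+$ as a $\Delta[\xi]$-module through $A$, and suppose $e$ or $u$ is not torsion. Then there is a module homomorphism $\varphi:V^+\to\Delta(\xi)$ such that $f=\varphi(u)$ and $g=\varphi(e)$ are not both zero. By (17),
$$\varphi(\rho_s)=\frac{f(\xi)-s\,g(\xi)}{\xi-s^2}.$$
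The rational function $f(\xi^2)-\xi g(\xi^2)$ is nonzero, because $\xi\notin\Delta(\xi^2)$. So for all but finitely many $s$, the function $\varphi(\rho_s)$ has a pole at $s^2$, where $f$ and $g$ are regular. Its other poles are poles of $f$ or $g$. Choosing $|K|$ such values of $s$ with distinct squares gives $|K|$ linearly independent vectors, contrary to (a). Thus every unit is algebraic relative to every unit, and all units are good.

For (c), let $e$ be good. For each unit $x$, the automorphism $j_xj_e$ is $\Delta$-linear on $V^+$, so $j_xj_e(e)=Q_xe^{-1}$ is good. By (13),
$$2x=Q_{x+e}e^{-1}-Q_xe^{-1}-e$$
for $x$ in a nonempty open set. Hence the good units span $V^+$ over $K$. ∎

**Proposition 5.2.** *Let $u$ be algebraic relative to $e$. There is an integer $d$ such that, for every unit $b\in V^+$, the function*
$$t\longmapsto Q_{b+te}\,u^{-1}$$
*agrees, wherever $b+te$ is a unit, with a polynomial of degree at most $2d$.*

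*Proof.* Choose $m\ne0$ with $m(A)e=m(A)u=0$. Since $A$ is invertible, we may assume $m(0)\ne0$. Put $d=2\deg m+1$.

We have $\rho_s=(Q_{u+se}Q_e^{-1})^{-1}(u+se)$, so (16) gives $m(A)\rho_s=0$. Let $q(\xi,\eta)=(m(\xi)-m(\eta))/(\xi-\eta)$. By (17),
$$m(s^2)\rho_s=\big(m(s^2)-m(A)\big)\rho_s=-q(A,s^2)(u-se).$$
So there is a polynomial $R$ of degree at most $d$, with coefficients in $V^-$, such that
$$R(s)=m(s^2)(u+se)^{-1}\qquad(s\in S).$$

Choose $\alpha\ne0$ such that $b'=b-\alpha u$ is a unit. The sets
$$N=\{t:b+te\text{ is a unit}\},\qquad N'=\{\gamma:b'+\gamma e\text{ is a unit}\}$$
are cofinite. For $\gamma\in N'$ define a polynomial in $s$, of degree at most $d$, by
$$G_\gamma(s)=Q_{b'+\gamma e}R(s)+m(s^2)\big(2\alpha(b'+\gamma e)+\alpha^2(u+se)\big).$$
If $t=\gamma+\alpha s$, then $b+te=(b'+\gamma e)+\alpha(u+se)$. Multiplying (13) by $m(s^2)$ therefore gives
$$Q_{b+te}R(s)=G_\gamma(s)\qquad(t=\gamma+\alpha s,\ t\in N,\ \gamma\in N',\ s\in S).\tag{18}$$

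Choose distinct $\gamma_0,\dots,\gamma_d\in N'$. For fixed $t\in N$, the left side of (18) is a polynomial in $s$ of degree at most $d$. Interpolate it at the nodes $s_i=(t-\gamma_i)/\alpha$ and evaluate at $s=0$. If all $s_i$ lie in $S$, we obtain
$$m(0)\,Q_{b+te}u^{-1}=\sum_{i=0}^dG_{\gamma_i}\!\Big(\frac{t-\gamma_i}{\alpha}\Big)\prod_{l\ne i}\frac{t-\gamma_l}{\gamma_i-\gamma_l}.$$
The right side is a polynomial in $t$ of degree at most $2d$, and the equation holds for all but finitely many $t$. So this polynomial does not depend on the choice of the $\gamma_i$. For any given $t\in N$, the $\gamma_i$ can be chosen so that all $s_i\in S$. Hence the equation holds on all of $N$. ∎

The next lemma is the standard argument for separately polynomial functions.

**Lemma 5.3.** *Let $N\subseteq K^n$ be nonempty and open. Let $f$ be a vector-valued function on $N$ that is polynomial of degree at most $d$ along every line parallel to a coordinate axis. Then $f$ is the restriction of a polynomial map.*

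*Proof.* We use induction on $n$; the case $n=1$ is trivial. On each nonempty slice $N_t=\{x:(x,t)\in N\}$, the function $f(\cdot,t)$ is given by a polynomial $P_t$. Choose distinct $t_0,\dots,t_d$ with nonempty slices, and let $P(x,t)$ be the Lagrange interpolant of the $P_{t_i}(x)$. If $N_t\neq\emptyset$, then $P(\cdot,t)=P_t$ on the nonempty open set $N_t\cap\bigcap_iN_{t_i}$, and hence identically. ∎

**Proposition 5.4.** *$Q$ extends uniquely from the units to quadratic maps $V^\pm\to\operatorname{Hom}_K(V^\mp,V^\pm)$.*

*Proof.* Let $u$ be algebraic relative to $e$, and put $\bar u=Q_eu^{-1}=A^{-1}u$. By (12), $Q_{\bar u}Q_e^{-1}=A^{-1}$. A finite-dimensional $A$-invariant space is also $A^{-1}$-invariant, so $\bar u$ is algebraic relative to $e$. If $e$ is good, the elements $\bar u^{-1}=Q_e^{-1}u$ span $V^-$ over $\Delta$.

By Proposition 5.2, for each $y\in V^-$ and each good $e$, the function $x\mapsto Q_xy$ on the units is therefore polynomial along all lines of direction $e$. The degree is bounded independently of the line.

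By (b), $V^+$ is the directed union of the subspaces having a finite $K$-basis of good units. On each such subspace, Lemma 5.3 gives a unique polynomial extension of $x\mapsto Q_xy$. It is homogeneous of degree $2$ by (12). By uniqueness, these extensions are compatible with each other and linear in $y$.

For $V^-$, use $Q_y=Q_e^{-1}Q_{Q_ey}Q_e^{-1}$. ∎

## 6. Proof of Theorem B

### The Jordan identities

By density of the units, the last formula of (12) gives (JP3) for all $x,y$. The coefficient of $\alpha$ in (13) gives
$$Q_{z,c}\,c^{-1}=2z\qquad(c\text{ a unit},\ z\text{ arbitrary}).\tag{19}$$
For units $x\in V^\pm$ and $y\in V^\mp$, formula (14) gives $Q_xQ_{x^{-1}+ty}=Q_{y^{-1}+tx}Q_y$ for all but finitely many $t$. Comparing coefficients of $t$, we may define
$$E(x,y)=Q_{y^{-1},x}Q_y=Q_xQ_{x^{-1},y}.\tag{20}$$
The first expression makes sense whenever $y$ is a unit, and the second whenever $x$ is a unit. We claim that $E=D$.

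Let $y$ be a unit. Apply (JP3) to the pair $(y^{-1}+tx,\ Q_yz)$ and take the coefficient of $t$:
$$Q_{z,E(x,y)z}=E(x,y)Q_z+Q_zE(y,x).\tag{21}$$

*Characteristic not $2$.* Polarize (21) in $z$ at $(z,y^{-1})$ and apply the result to $y$. By (19), $E(x,y)y^{-1}=2x$ and $E(y,x)y=2Q_yx$. We obtain
$$2Q_{z,x}y+2E(x,y)z=2E(x,y)z+2E(z,y)x,$$
which proves the claim.

*Characteristic $2$.* By (19) and (20), $E(x,y)x=2Q_xy=0$ for units $x$, and hence for all $x$. So $E(x,y)z$ is symmetric in $x$ and $z$, for both signs. Applying (21) to $z^{-1}$ gives $E(x,y)z=Q_zE(y,x)z^{-1}$. For units $x,y,z$ we conclude that
$$Q_{z,x}y=Q_zE(z^{-1},x)y=Q_zE(y,x)z^{-1}=E(x,y)z,$$
which proves the claim.

Now (20) gives $D(x,y)Q_x=Q_xQ_{x^{-1},y}Q_x=Q_xD(y,x)$ for units, and hence everywhere. Since $K$ is infinite, (JP1) and (JP3) hold in all scalar extensions.

Let $e$ again be the unit in the given triple, and identify $V^-$ with $V^+$ by $Q_e$. Both maps $Q$ become $U_x=Q_xQ_e^{-1}$, and $U_e=1$. This last equation, (JP1) and (JP3) are the axioms of a unital quadratic Jordan algebra. The pair $(V^+,V^-)$ is its Jordan pair [Lo75, §1].

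### Transversality

Write $\mathbf B(x,y)=1-D(x,y)+Q_xQ_y$. When this operator is invertible, write $x^{[y]}=\mathbf B(x,y)^{-1}(x-Q_xy)$ for the quasi-inverse. We use the following facts [Lo75, 3.3 and 3.7], valid when $(x,y)$ is quasi-invertible:

- $(y,x)$ is quasi-invertible, and $y^{[x]}=y+Q_y(x^{[y]})$.
- $(x,y+w)$ is quasi-invertible if and only if $(x^{[y]},w)$ is, and then $x^{[y+w]}=(x^{[y]})^{[w]}$.

Let $(x,y)\in\Omega$, and suppose first that $y=c^{-1}$ is a unit. Then $c-x$ is a unit, and $\mathbf B(y,x)=Q_yQ_{c-x}$ is invertible, by (20). Hence $y^{[x]}=(c-x)^{-1}$, and so
$$x^{[y]}=Q_c(c-x)^{-1}-c=\tau_cn_c\tau_c(x)=x^y$$
by (15). For general $y$, choose a unit $w\in V^-$ such that $y-w$ is a unit and $(x,w)\in\Omega$; these are nonempty open conditions. Applying the previous case to $(x,w)$ and $(x^w,y-w)$ shows that $(x,y)$ is quasi-invertible and $x^{[y]}=x^y$.

Conversely, let $(x,y)$ be quasi-invertible, and put $z=x^{[y]}$. Choose $w$ such that $(x,y+w)$ and $(z,w)$ lie in $\Omega$. Then
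$$\tau_w\tau_y(x)=x^{[y+w]}=z^{[w]}=\tau_w(z).$$
So $\tau_y(x)=z\in V^+$, and $(x,y)\in\Omega$.

Finally, $x$ is a unit if and only if $(x+e,e^{-1})\in\Omega$. This holds if and only if $\mathbf B(x+e,e^{-1})=U_x$ is invertible. Parts 1 and 2 are proved.

### Reconstruction

Suppose $X$ is connected. Having a common transversal point is a transitive relation. Indeed, if $X_p\cap X_a$ and $X_q\cap X_a$ are nonempty, they are open in $X_a$, so they meet. Since $X$ contains a triangle, any two points are joined by a walk of even length. Hence any two points have a common transversal point.

In particular, every point is transversal to some element of $V^-$, and so has the form $\tau_y(x)$ with $x\in V^+$, $y\in V^-$. We have $\tau_y(x)=\tau_w(z)$ exactly when $(x,y-w)\in\Omega$ and $x^{y-w}=z$. Thus the algebra determines the set $X$, the actions of $T_o$ and of the $\delta_r$, and the points $o$ and $o'=\tau_{e^{-1}}(e)$.

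It also determines $B(x,y)$ by (3), since the vectors $z^{(y^x)}$ fill a nonempty open set. Given $p\in X$ and $z\in V^+$, choose $y\in V^-$ transversal to both. By (2),
$$\tau_z(p)=\tau_{-y^z}\big(B(z,y)(\tau_y(p)-z^y)\big).$$
So the action of $T_{o'}$ is determined as well.

The group $\langle T_o,T_{o'}\rangle$ consists of automorphisms. By (15) it contains $n_e$, which exchanges $o$ and $o'$, and its subgroup $T_{o'}$ is transitive on $X_{o'}$. By connectedness, it is transitive on ordered transversal pairs. The whole structure is therefore obtained by transport from the linear structure of $V^+$, the maps $\delta_r$, and the maps $J_{o'}^{xz}=\tau_{-x-z}\delta_{-1}$. This proves part 3. ∎

## 7. Proof of Corollary C

Write the Moufang set as $X=V\cup\{\infty\}$, with root groups $T_a$, and let $G=\langle T_a: a\in X\rangle$. Put $o=0$ and $o'=\infty$. We use the following standard facts and conventions [DW, DS].

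- $G$ is doubly transitive, and $G_{0,\infty}=H$.
- $\mu_x$ is the unique element of $T_0\tau_{-x}T_0$ exchanging $0$ and $\infty$.
- For a fixed $e\ne0$, the Hua map $h_x$ is $\mu_e$ followed by $\mu_x$.
- *Special* means that $\sigma:x\mapsto-x$ commutes with $\mu_e$.

**A geometry over $\mathbb Z$.** Declare all distinct points transversal. Let $J_a^{xz}$ fix $a$ and act on the $T_a$-torsor $X\setminus\{a\}$ by $y\mapsto x-y+z$.

Conjugation by $\sigma$ inverts both $T_\infty$ and $T_0$. So $\sigma$ is an automorphism of the Moufang set, and $\sigma=J_\infty^{00}=J_0^{\infty\infty}$. By double transitivity, $J_a^{xx}=J_x^{aa}$ for all $x\neq a$, and every $J_a^{xz}$ lies in $G\langle\sigma\rangle$. Thus (G1)–(G3) hold over $\mathbb Z$, and Section 4 applies.

By (15), $\mu_x=n_{-x}=n_x$, so $h_x=Q_xQ_e^{-1}$. Transport the action of $k$ to $V^-$ by $Q_e$. Then every $Q_x$ is $k$-linear.

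**The scalars.** An element $\lambda\in k^\times$ lies in $\mathcal C$ if and only if
$$(\lambda c)^{-1}=\lambda^{-1}c^{-1}\qquad\text{for all }c\in V\setminus\{0\}.\tag{22}$$
One direction follows from $x^{-1}=Q_x^{-1}x$. Conversely, (22) says that the permutation $\delta_\lambda:x\mapsto\lambda x$, fixing $\infty$, acts on $V^-$ as $\lambda^{-1}$. It then normalizes $T_0$ and $T_\infty$, so it is an automorphism. The equation $j_{\lambda x}=\delta_\lambda j_x\delta_\lambda^{-1}$ gives $Q_{\lambda x}=\lambda^2Q_x$.

By (22), $K\setminus\{0\}$ is a multiplicative group containing $-1$. For $\lambda\in K\setminus\{0,-1\}$, formula (13) with $z=\lambda c$ and $\alpha=1$ gives
$$Q_{(1+\lambda)c}\,c^{-1}=(1+\lambda)^2c.$$
So $1+\lambda$ satisfies (22). Hence $K$ is a field.

Suppose $\operatorname{char}k\neq2$, and let $\lambda\in k^\times$. With the convention $Q_0=0$, formula (13) for $\alpha=1$ holds for all $z$; the cases $z=0$ and $z=-c$ are immediate. Put $c'=(\lambda^{-1}c^{-1})^{-1}$ and $f(z)=Q_zc^{-1}$. Then
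$$f(z+c)-f(z)=2z+c,\qquad f(z+c')-f(z)=\lambda(2z+c').$$
Computing $f(c+c')-f(c)-f(c')$ in two ways gives $2c'=2\lambda c$. So (22) holds, and $K=k$.

**Conclusion.** For $r\in K^\times$, the automorphism $\delta_r$ commutes with $H$ and with $\sigma$, and is inverted by $\mu_e$. Transport by $G$ therefore gives well-defined $K$-affine structures and maps $r_x^a$ satisfying (G1)–(G3). Condition (O) holds because $X_p$ omits only the point $p$.

By Theorem B with $\Delta=k$, the triple $(V,h,e)$ is a quadratic Jordan division algebra over $K$. Since $\mu_e(x)=-Q_ex^{-1}=-h_x^{-1}(x)$, the given Moufang set is the one attached to this algebra in [DW]. ∎

## 8. Condition (O) cannot be dropped

Let $K$ be an infinite field, $0\neq e\in K^2$, and $P=K^2\rtimes K^\times$. Identify $P_0=Ke\rtimes K^\times$ with a Borel subgroup of $L=\mathrm{PGL}_2(K)$, and let $w\in L$ be an involution representing the nontrivial element of the Weyl group. Put
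$$G=L*_{P_0}P,\qquad X=G/P,\qquad o'=P,\qquad o=wP.$$
Let $\top$ be the $G$-orbit of $(o,o')$. The graph is connected because $P$ and $w$ generate $G$.

In the Bass–Serre tree, the path from $o'$ to $o$ passes through the vertex $L$. So the stabilizer of $(o,o')$ is $P_0\cap wP_0w=K^\times$, and $X_{o'}\cong K^2$. Transporting the point reflections and homotheties in $P$ by $G$ gives (G1)–(G3).

If $x\in K^2$ is a unit, the vertices $xo$ and $o$ are at distance $2$ in the tree. This forces $xL=L$, so $x\in Ke$. The units are therefore exactly $K^\times e$.

This geometry is connected and two-dimensional, and it has a pairwise transversal triple. But its units do not span $V^+$, so they are not the invertible elements of any unital Jordan algebra structure on $V^+$.
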